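# Compactness in the $\bar\partial$-Neumann problem on intersections via an uncertainty principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been an open question whether compactness of the $\bar\partial$-Neumann operator passes from two pseudoconvex domains in $\mathbb C^n$ to their intersection. We answer it in the negative. For every $n\ge3$ we exhibit a smooth bounded pseudoconvex domain, with compact $\bar\partial$-Neumann operators in all degrees, that meets arbitrarily small rotations of itself transversally, in domains where compactness fails on $(0,q)$-forms for all $1\le q\le n-2$. This range of degrees is sharp. Compactness is proved by means of a $\bar\partial$-uncertainty principle on discs.

**Contents.** 1. Introduction. 2. Compactness via spectral gap estimates. 3. An uncertainty principle with a boundary potential. 4. A flat plurisubharmonic function. 5. Failure of compactness on transversal intersections. 6. The intersection property in every degree. 7. Closing remarks. Appendix A.

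## 1. Introduction

### 1.1. Compactness in the $\bar\partial$-Neumann problem

Let $\Omega\subset\mathbb C^n$, $n\ge2$, be a bounded pseudoconvex domain, and let $1\le q\le n$. On the space $\mathcal D_q=\operatorname{dom}\bar\partial\cap\operatorname{dom}\bar\partial^*\subset L^2_{(0,q)}(\Omega)$ consider the quadratic form
$$Q(u)=\|\bar\partial u\|^2+\|\bar\partial^*u\|^2 .$$
By Hörmander's theorem [H],
$$\|u\|^2\le C_\Omega\, Q(u)\qquad\forall u\in\mathcal D_q, \tag{1.1}$$
whatever the regularity of the boundary. The complex Laplacian $\Box_q$ associated with $Q$ thus has a bounded inverse $N_q$, the $\bar\partial$-Neumann operator. We write $S_q$ for the restriction of $\bar\partial^*N_q$ to $\bar\partial$-closed forms. It gives the solution of $\bar\partial v=\alpha$ of least norm.

This paper is about *compactness* of $N_q$, that is, discreteness of the spectrum of $\Box_q$. On smooth domains, compactness implies regularity in all Sobolev spaces [KN]. It also underlies the Fredholm theory of Toeplitz operators. We refer to [FS2] and [S2, Chapter 4] for these matters and for the following standard facts.

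1. $N_q$ is compact if and only if $\{u\in\mathcal D_q: Q(u)\le1\}$ is relatively compact in $L^2_{(0,q)}(\Omega)$.
2. For $q<n$, $N_q$ is compact if and only if both $S_q$ and $S_{q+1}$ are compact.
3. $S_q$ is compact as soon as $\bar\partial$ has some compact linear solution operator on closed $(0,q)$-forms.
4. $N_n$ and $S_n$ are always compact, since in degree $n$ one is dealing with the Dirichlet problem.

### 1.2. The intersection problem. Previous work

The intersection of two pseudoconvex domains is pseudoconvex, and one would like to know whether it inherits compactness. We give a name to the most favourable version of the question.

**Definition 1.1 (Intersection property).** We say that the *intersection property holds for $(n,q)$* if the following is true. Whenever $\Omega_1,\Omega_2\subset\mathbb C^n$ are smooth bounded pseudoconvex domains with transversal boundaries and connected nonempty intersection, and $N_q$ is compact on each of them, $N_q$ is compact on $\Omega_1\cap\Omega_2$.

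The classical routes to compactness point to a positive answer. Catlin's property $(P)$ [C] passes to intersections, and it implies compactness without any boundary regularity [S1]. On convex domains, $N_q$ is compact exactly when the boundary contains no $q$-dimensional variety [FS1], and this condition passes to intersections too. Intersecting with a ball preserves compactness, which is how the problem is localized [FS2].

Ayyürü and Straube [AS] took up the general question and proved the intersection property for $q=n-1$, and so in particular in $\mathbb C^2$. Further partial results are in [CZ]. As far as we know, every case $1\le q\le n-2$ has remained open, starting with $(0,1)$-forms in $\mathbb C^3$.

A counterexample must use domains that are compact for some reason other than property $(P)$. Such a domain was recently found by Wang, Yuan and Zhang [WYZ]. It is a smooth Reinhardt domain in $\mathbb C^3$ with $N_1$ compact and an analytic disc in the boundary. Earlier results [SS, D2] show that a domain of this kind has to be very flat across the disc.

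### 1.3. Content of the paper

Our main result is Theorem 5.1, by which **the intersection property fails for all $n\ge3$ and $1\le q\le n-2$**. The example is explicit. One of the two domains is a rotation of the other, by an angle as small as we please.

The method comes from the work of Dall'Ara and Mongodi [DM] on sharp subelliptic estimates. They cut the problem along analytic discs, and on each disc they use a *$\bar\partial$-uncertainty principle*, which goes back to [D1]: a function with small $\bar\partial$-energy cannot avoid the outer part of the disc. A potential that is large only on that part therefore produces a spectral gap. We apply this idea to discs attached to the boundary, with the Levi form along the boundary circle as the potential.

Section 2 reduces compactness on a Hartogs domain to a family of one-dimensional estimates. Section 3 proves them and derives a compactness criterion (Proposition 3.2). Section 4 introduces a flat plurisubharmonic function to which the criterion applies. Theorem 5.1 is stated and proved in Section 5. In Section 6 we give a short proof of the theorem of Ayyürü and Straube that also allows tangential intersections, and we conclude that the intersection property holds exactly when $q\ge n-1$.

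Two further debts should be recorded. The observation that compactness follows when the Levi form dominates the radial derivative of a defining function is due to [WYZ]. They work with an infinite sum of layers, Fourier series and the complex Green operator. Proposition 3.2 is a version of their mechanism in all dimensions and degrees, with a direct proof. The test for noncompactness in Section 5.3 adapts the classical argument for analytic discs in the boundary, usually attributed to Catlin (see [FS1, FS2]).

### 1.4. Notation and terminology

"Smooth" means $C^\infty$. For a real function $\rho$ and $\xi\in\mathbb C^n$ we put
$$H_\rho(\xi)=\sum_{j,k}\frac{\partial^2\rho}{\partial z_j\partial\bar z_k}\,\xi_j\bar\xi_k,\qquad \partial\rho(\xi)=\sum_j\frac{\partial\rho}{\partial z_j}\,\xi_j .$$
A vector $\xi$ is *complex tangent* to $\{\rho=0\}$ if $\partial\rho(\xi)=0$. The forms $d\bar z_J$, with $J$ increasing, are orthonormal, and $\vartheta$ is the formal adjoint of $\bar\partial$. Integrals are taken with respect to Lebesgue measure unless otherwise indicated, and $ds$ is arc length. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the points, vectors and forms involved.

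## 2. Compactness via spectral gap estimates

In this section and the next, points of $\mathbb C^n$ are written $(z',w)\in\mathbb C^{n-1}\times\mathbb C$, and $r=|w|$.

**Definition 2.1.** A smooth bounded pseudoconvex domain $D$, with defining function $\rho$, is a *regular Hartogs domain* if:

1. $D=\{(z',w): z'\in D',\ |w|<R(z')\}$, where $D'\subset\mathbb C^{n-1}$ is a bounded domain and $R$ is continuous on $\overline{D'}$, positive on $D'$ and zero on $bD'$;
2. $\rho$ depends on $w$ only through $r$, and $\rho_r=\partial\rho/\partial r>0$ at the points $(z',w)$ with $z'\in D'$ and $|w|=R(z')$.

Its *Levi ratio* is the function
$$\mu(z')=\min\left\{\frac{H_\rho(\xi)}{r\rho_r}:\ |\xi|=1,\ \partial\rho(\xi)=0\right\}\qquad(z'\in D'),$$
where the right side is evaluated at any point of the circle $|w|=R(z')$.

By rotation invariance the choice of the point is irrelevant. The function $\mu$ is continuous and nonnegative.

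**Definition 2.2.** For $R>0$, $\mu\ge0$ and $f$ smooth on $\{|w|\le R\}$, set
$$\mathbf E_{R,\mu}(f)=\int_{|w|<R}\Big|\frac{\partial f}{\partial\bar w}\Big|^2+\mu R\int_{|w|=R}|f|^2\,ds .$$
On vector-valued functions, $\mathbf E_{R,\mu}$ is the sum over the components.

**Proposition 2.3 (Reduction to discs).** *Let $D$ be a regular Hartogs domain and $q\ge1$. If $u\in\mathcal D_q$ is smooth on $\overline D$, then*
$$Q(u)\ge\int_{D'}\mathbf E_{R(z'),\mu(z')}\big(u(z',\cdot)\big)\,dz' .$$

*Proof.* For an increasing multi-index $K$ of length $q-1$, let $u_{\cdot K}=(u_{jK})_{j=1}^n$. The condition $u\in\operatorname{dom}\bar\partial^*$ says that each $u_{\cdot K}$ is complex tangent along $bD$. The Kohn–Morrey formula [BS, Proposition 2] reads
$$Q(u)=\sum_J\sum_{j=1}^n\Big\|\frac{\partial u_J}{\partial\bar z_j}\Big\|^2+\sum_K\int_{bD}H_\rho(u_{\cdot K})\,\frac{dS}{|\nabla\rho|},$$
with sums over increasing multi-indices. All the integrands are nonnegative.

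In the first sum we keep only the derivatives in $\bar w=\bar z_n$. In the second we keep only the part of $bD$ lying over $D'$. There the coarea formula gives
$$\frac{dS}{|\nabla\rho|}=\frac{ds(w)\,dz'}{\rho_r},$$
and the definition of $\mu$ gives
$$\sum_K\frac{H_\rho(u_{\cdot K})}{\rho_r}\ge\mu R\sum_K|u_{\cdot K}|^2=q\,\mu R\,|u|^2 .$$
The claim follows from Fubini's theorem. ∎

**Proposition 2.4 (Spectral gaps near the boundary imply compactness).** *Let $D$ be a smooth bounded pseudoconvex domain and $q\ge1$. Suppose that for every $M>0$ there is a compact set $E\subset D$ such that*
$$M\int_{D\setminus E}|u|^2\le Q(u) \tag{2.1}$$
*for all $u\in\mathcal D_q$ that are smooth on $\overline D$. Then $N_q$ is compact.*

*Proof.* Such forms are dense in $\mathcal D_q$ for the graph norm [S2, Proposition 2.3]. Hence (2.1) holds on all of $\mathcal D_q$.

Let $\mathcal B=\{u\in\mathcal D_q:Q(u)\le1\}$. Given $M$, choose $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ on $E$. For compactly supported forms one has $\|\nabla v\|^2=4Q(v)$. Together with (1.1), this shows that $\chi\mathcal B$ is bounded in $W^1_0(D)$. By Rellich's lemma, $\chi\mathcal B$ is relatively compact in $L^2$.

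By (2.1), $\|u-\chi u\|\le M^{-1/2}$ for $u\in\mathcal B$. As $M$ is arbitrary, $\mathcal B$ is totally bounded, and fact (1) of Section 1.1 applies. ∎

## 3. An uncertainty principle with a boundary potential

The basic $\bar\partial$-uncertainty principle [DM, Lemma 3.2] states that, if $V\ge0$ on a disc of radius $R$ and $V\ge c$ outside the concentric disc of radius $R/2$, then
$$\int\Big|\frac{\partial f}{\partial\bar w}\Big|^2+\int V|f|^2\gtrsim\min\{c,R^{-2}\}\int|f|^2 .$$
We need the limiting case in which $V$ is concentrated on the boundary circle, with an improvement on thin annuli.

**Lemma 3.1 (Boundary $\bar\partial$-uncertainty principle).** *Let $R>0$, $\mu\ge0$ and $0<\tau\le1$. For every $f$ smooth on $\{|w|\le R\}$,*
$$\min\{\mu,R^{-2}\}\int_{(1-\tau)R<|w|<R}|f|^2\le3\tau\,\mathbf E_{R,\mu}(f).$$

*Proof.* It suffices to show that
$$\int_{(1-\tau)R<|w|<R}|f|^2\le3\tau\Big(R^2\int_{|w|<R}\Big|\frac{\partial f}{\partial\bar w}\Big|^2+R\int_{|w|=R}|f|^2\,ds\Big).$$
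By scaling we may take $R=1$.

Write $f=h+g$, where $h$ is harmonic and $g$ vanishes on the unit circle. Integration by parts shows that $\partial h/\partial\bar w$ is orthogonal to $\partial g/\partial\bar w$, and that $\|\nabla g\|^2=4\|\partial g/\partial\bar w\|^2$. Hence
$$\|\nabla g\|^2\le4\|\partial f/\partial\bar w\|^2 .$$

Let $0<r<1$. By the Cauchy–Schwarz inequality,
$$|g(re^{i\alpha})|^2\le\log\frac1r\int_r^1|\nabla g(\varrho e^{i\alpha})|^2\,\varrho\,d\varrho .$$
Therefore
$$\int_{|w|=r}|g|^2\,ds\le r\log\frac1r\,\|\nabla g\|^2\le\frac4e\,\|\partial f/\partial\bar w\|^2 .$$
Since $|h|^2$ is subharmonic, we also have $\int_{|w|=r}|h|^2ds\le\int_{|w|=1}|f|^2ds$. Thus
$$\int_{|w|=r}|f|^2\,ds\le\frac8e\,\|\partial f/\partial\bar w\|^2+2\int_{|w|=1}|f|^2\,ds .$$
Now integrate over $1-\tau<r<1$ and use $8/e<3$. ∎

**Proposition 3.2 (Compactness criterion).** *Let $D$ be a regular Hartogs domain. Assume that its Levi ratio is positive on $D'$ and tends to $+\infty$ at $bD'$. Then $N_q$ is compact for all $1\le q\le n$.*

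*Proof.* The function $m=\min\{\mu,R^{-2}\}$ is continuous and positive on $D'$, and it tends to $+\infty$ at $bD'$. In particular $m_0=\inf_{D'}m>0$. Given $M>0$, put
$$E'=\{z'\in D':m(z')\le3M\},\qquad\tau=\min\Big\{1,\frac{m_0}{3M}\Big\},$$
$$E=\{(z',w):z'\in E',\ |w|\le(1-\tau)R(z')\}.$$
The set $E'$ is compact, so $E$ is a compact subset of $D$.

Let $u\in\mathcal D_q$ be smooth on $\overline D$. If $z'\notin E'$, apply Lemma 3.1 to the coefficients of $u(z',\cdot)$ with $1$ in place of $\tau$. If $z'\in E'$, apply it with the $\tau$ just defined. In both cases we obtain
$$M\int_{\{w:\,(z',w)\in D\setminus E\}}|u(z',\cdot)|^2\le\mathbf E_{R(z'),\mu(z')}\big(u(z',\cdot)\big).$$
Integrating in $z'$ and using Proposition 2.3 gives (2.1). Proposition 2.4 concludes the proof. ∎

**Remark 3.3.** The criterion puts no lower bound on the Levi form itself. Both $H_\rho$ and $r\rho_r$ may vanish to infinite order along $\{w=0\}$, since only their quotient enters.

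## 4. A flat plurisubharmonic function

From now until the end of Section 5, $n\ge3$, points are written
$$Z=(z,\zeta,w)\in\mathbb C^{n-2}\times\mathbb C\times\mathbb C,$$
and vectors are written $\xi=(\xi_z,\xi_\zeta,\xi_w)$. We let $\mathbb B$ be the unit ball of $\mathbb C^n$, and we keep the notation $r=|w|$.

**Definition 4.1.** Put $\sigma=3-\log r$, and define
$$\Phi(Z)=\exp\big(-e^{-2|z|^2}\sigma^2\big)\quad(w\ne0),\qquad\Phi(z,\zeta,0)=0 .$$

**Proposition 4.2 (The Levi form of $\Phi$ dominates its radial derivative).** *The function $\Phi$ is smooth on $\mathbb C^n$, nonnegative, and vanishes to infinite order on $\{w=0\}$. It is plurisubharmonic on $\mathbb B$. At the points of $\overline{\mathbb B}$ with $w\neq0$, the function $\Lambda=\sigma\,r\Phi_r$ satisfies $0<\Lambda\le1$ and*
$$H_\Phi(\xi)\ge\frac{\Lambda}{36}\big(|\xi_z|^2+|\xi_w|^2\big). \tag{4.1}$$

*Proof.* For $z$ in a compact set and $0<r\le1$, each derivative of $\Phi$ of order $k$ is $O(\sigma^{2k}r^{-k}e^{-c\sigma^2})$ for some $c>0$. This is $O(r^N)$ for every $N$, which proves smoothness and flatness.

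For $Z\in\overline{\mathbb B}$ with $w\ne0$, write $\Phi=h(p)$, where
$$p=|z|^2-\log\sigma,\qquad h(p)=\exp(-e^{-2p}).$$
Let $y=e^{-2p}=\sigma^2e^{-2|z|^2}$. Then $y\ge9e^{-2}>1$, and so
$$h'(p)=2ye^{-y}\in(0,1],\qquad h''(p)=4y(y-1)e^{-y}>0 .$$
Since $r\,\partial p/\partial r=1/\sigma$, we have $\Lambda=h'(p)$.

The function $\sigma$ is pluriharmonic, and $r\sigma\le3$ for $r\le1$. Hence
$$H_p(\xi)=|\xi_z|^2+\frac{|\xi_w|^2}{4r^2\sigma^2}\ge|\xi_z|^2+\frac{|\xi_w|^2}{36}.$$
Now (4.1) follows from $H_\Phi=h'(p)H_p+h''(p)|\partial p|^2$. Plurisubharmonicity extends to $\{w=0\}$ by continuity. ∎

## 5. Failure of compactness on transversal intersections

Fix a smooth convex function $\kappa:\mathbb R\to[0,\infty)$ such that $\kappa=0$ on $(-\infty,\frac14]$ and $\kappa(1)\ge2$. It is automatically nondecreasing. For $0<\varepsilon\le1$ let
$$\rho(Z)=\operatorname{Re}\zeta+\kappa(|Z|^2)+\varepsilon\,\Phi(Z),\qquad D=\{Z\in\mathbb B:\rho(Z)<0\}.$$
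Let $U_\theta$ be the unitary map $(z,\zeta,w)\mapsto(z,\zeta_\theta,w_\theta)$, where
$$\zeta_\theta=\zeta\cos\theta+w\sin\theta,\qquad w_\theta=-\zeta\sin\theta+w\cos\theta .$$
Put $\rho_\theta=\rho\circ U_\theta$ and $D_\theta=U_\theta^{-1}(D)$.

**Theorem 5.1 (Compactness does not pass to intersections).** *Let $n\ge3$. If $\varepsilon$ is small enough, the following statements hold for every $\theta\in(0,\pi/2]$.*

1. *$D$ and $D_\theta$ are smooth bounded pseudoconvex domains. Their boundaries are transversal, and $D\cap D_\theta$ is a star-shaped domain.*
2. *On $D$ and on $D_\theta$, the operator $N_q$ is compact for all $1\le q\le n$.*
3. *On $D\cap D_\theta$, the operator $N_q$ is not compact for any $1\le q\le n-2$.*

Two comments on the statement are in order.

- The threshold for $\varepsilon$ does not depend on $\theta$. So a single domain loses compactness when intersected with arbitrarily small rotations of itself.
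- As $\varepsilon\to0$, the plurisubharmonic defining function $\rho$ converges in $C^\infty$ to a convex function. The examples are thus as close as one wishes to convex domains, among which no counterexample exists.

The three parts are proved in Sections 5.1, 5.2 and 5.3.

### 5.1. Preparation

Throughout this subsection, $O(\cdot)$ is uniform in $Z\in\overline{\mathbb B}$ and $\theta\in(0,\pi/2]$.

On the unit sphere, $\rho\ge1$ and $\rho_\theta\ge1$. Hence $D$ and $D_\theta$ are relatively compact in $\mathbb B$. They are pseudoconvex, because $\rho$ and $\rho_\theta$ are plurisubharmonic on $\mathbb B$.

Consider the point and the radial vector field
$$Z_\theta=-\tfrac13\big(0,\cos\tfrac\theta2,\sin\tfrac\theta2\big),\qquad Y=(Z-Z_\theta)\cdot\nabla .$$
At $Z_\theta$ we have $\kappa(|Z|^2)=0$ and $\zeta=\zeta_\theta=-\frac13\cos\frac\theta2<-\frac15$.

Let $\varrho$ be either $\rho$ or $\rho_\theta$, and let $\varrho^0$ be the function obtained from it by setting $\varepsilon=0$. Then $\varrho^0$ is convex and $\varrho^0(Z_\theta)<-\frac15$, so that $Y\varrho^0\ge\varrho^0+\frac15$. Moreover $\varrho-\varrho^0=O(\varepsilon)$ in $C^1$. For small $\varepsilon$ it follows that
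$$\varrho(Z_\theta)<0,\qquad Y\varrho\ge\tfrac16\quad\text{on }\{\varrho=0\}\cap\mathbb B. \tag{5.1}$$
Consequently each ray from $Z_\theta$ crosses $\{\varrho=0\}\cap\mathbb B$ exactly once. Both domains are therefore smooth and star-shaped about $Z_\theta$. Their intersection is star-shaped about $Z_\theta$ as well.

It remains to check transversality. Put
$$g=\frac{\rho-\rho_\theta}{2\sin\frac\theta2}=\ell+\varepsilon\,\frac{\Phi-\Phi\circ U_\theta}{2\sin\frac\theta2},\qquad\ell=\operatorname{Re}\big(\zeta\sin\tfrac\theta2-w\cos\tfrac\theta2\big).$$
Since $\Phi$ is smooth, $g-\ell=O(\varepsilon)$ in $C^1$. The linear function $\ell$ has unit gradient and vanishes at $Z_\theta$, so $Y\ell=\ell$. Let $V$ be the constant vector field $\nabla\ell\cdot\nabla$.

On $bD\cap bD_\theta$ we have $g=0$, and hence $\ell=O(\varepsilon)$. There
$$Yg=O(\varepsilon),\qquad Vg=1+O(\varepsilon),\qquad V\rho=O(1).$$
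By (5.1), the determinant $Y\rho\,Vg-V\rho\,Yg$ is positive for small $\varepsilon$. Thus $d\rho$ and $dg$ are linearly independent, and so are $d\rho$ and $d\rho_\theta$. This proves part (1). From now on $\varepsilon$ is fixed.

### 5.2. Compactness on the two domains

By unitary invariance it suffices to treat $D$. Write $z'=(z,\zeta)$, and abbreviate $\kappa'(|Z|^2)$ to $\kappa'$. For $w\neq0$,
$$r\rho_r=2\kappa'r^2+\frac{\varepsilon\Lambda}{\sigma}. \tag{5.2}$$
This is positive, so $\rho$ is strictly increasing in $r$ on $\overline{\mathbb B}$. It follows that $D$ is a regular Hartogs domain over
$$D'=\{|z'|<1:\rho(z',0)<0\}.$$

**Lemma 5.2 (Key estimate).** *The Levi ratio of $D$ satisfies $\mu(z')\gtrsim3-\log R(z')$.*

*Proof.* Fix a point of $bD$ with $w\neq0$, and a complex tangent vector $\xi$ at that point. By (4.1) and the convexity of $\kappa$,
$$H_\rho(\xi)\ge\kappa'|\xi|^2+\frac{\varepsilon\Lambda}{36}\big(|\xi_z|^2+|\xi_w|^2\big). \tag{5.3}$$

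We recover the missing component $\xi_\zeta$ from the tangency condition, which reads
$$\tfrac12\xi_\zeta=-\kappa'\sum_j\bar Z_j\xi_j-\varepsilon\,\partial\Phi(\xi).$$
Since $\Phi$ does not depend on $\zeta$, this gives
$$|\xi|^2\lesssim(\kappa')^2|\xi|^2+|\xi_z|^2+|\xi_w|^2 .$$
Multiply by $\varepsilon\Lambda\le1$, recall that $\kappa'$ is bounded on $[0,1]$, and compare with (5.3). We get $\varepsilon\Lambda|\xi|^2\lesssim H_\rho(\xi)$, and hence
$$(\kappa'+\varepsilon\Lambda)|\xi|^2\lesssim H_\rho(\xi).$$

On the other hand, (5.2) and the bound $r^2\sigma\le3$ give
$$\sigma\,r\rho_r\le6\kappa'+\varepsilon\Lambda .$$
Therefore $H_\rho(\xi)\gtrsim\sigma\,r\rho_r\,|\xi|^2$. This is the claim, because $r=R(z')$. ∎

Since $R\to0$ at $bD'$, the lemma shows that the hypotheses of Proposition 3.2 hold. Part (2) follows.

### 5.3. Scaling at the corner

Fix $\theta\in(0,\pi/2]$ and $1\le q\le n-2$, and let $\Omega=D\cap D_\theta$. Constants may now depend on $\theta$. Since $\sin\theta\ne0$, the functions $(z,\zeta,\zeta_\theta)$ are linear coordinates on $\mathbb C^n$. As $\kappa$ and $\Phi$ are nonnegative,
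$$\Omega\subset\{|z|<1,\ \operatorname{Re}\zeta<0,\ \operatorname{Re}\zeta_\theta<0\}. \tag{5.4}$$

For $t>0$ define
$$f_t=\frac{t^2}{(\zeta-t)^2(\zeta_\theta-t)^2},\qquad\alpha_t=f_t\,d\bar z_1\wedge\dots\wedge d\bar z_q .$$
Here we use $q\le n-2$: only differentials of the $z$ variables occur. The function $f_t$ is holomorphic on $\Omega$, so $\alpha_t$ is $\bar\partial$-closed. By (5.4) and the substitution $(\zeta,\zeta_\theta)=t(a,b)$,
$$\|\alpha_t\|^2\lesssim\Big(\int_{\operatorname{Re}a<0}|a-1|^{-4}\Big)^2<\infty \tag{5.5}$$
uniformly in $t$. Moreover $f_t\to0$ locally uniformly on $\Omega$ as $t\to0$. Hence $\alpha_t\to0$ weakly in $L^2_{(0,q)}(\Omega)$.

Next consider the compact sets
$$P_t=\{|z|\le\tfrac14,\ |\zeta+2t|\le t,\ |\zeta_\theta+2t|\le t\}.$$
On $P_t$ both $w$ and $w_\theta$ are $O(t)$. So for small $t$ we have $|Z|^2<\frac14$ there, while $\Phi$ and $\Phi\circ U_\theta$ are $O(t^2)$. Thus $\rho$ and $\rho_\theta$ are at most $-t+O(t^2)$ on $P_t$. It follows that $P_t\subset\Omega$ for small $t$.

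Choose a nonzero test function $\chi\ge0$ supported in $\{|z|\le\frac14,\ |a+2|\le1,\ |b+2|\le1\}$, and set
$$\beta_t=\chi\big(z,\zeta/t,\zeta_\theta/t\big)\,\alpha_t .$$
This form is smooth and supported in $P_t$. The same substitution as above shows that
$$(\alpha_t,\beta_t)=\int\chi\big(z,\zeta/t,\zeta_\theta/t\big)|f_t|^2=c>0,$$
with $c$ independent of $t$.

The form $\vartheta\beta_t$ involves only the derivatives $\partial/\partial z_1,\dots,\partial/\partial z_q$. These annihilate $f_t$ and produce no negative power of $t$. By (5.5), $\|\vartheta\beta_t\|\lesssim1$. Consequently
$$c=(\bar\partial S_q\alpha_t,\beta_t)=(S_q\alpha_t,\vartheta\beta_t)\lesssim\|S_q\alpha_t\| .$$
So $S_q$ maps a weakly null family to one that stays away from zero in norm, and it is not compact. By fact (2) of Section 1.1, neither is $N_q$. This completes the proof of Theorem 5.1. ∎

## 6. The intersection property in every degree

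### 6.1. Case $q=n-1$

The next statement contains the theorem of [AS]. It also covers boundaries that are tangent to each other, to any order, from the same side. The proof is the usual solution of a Cousin problem, combined with Hardy's inequality.

**Proposition 6.1.** *Let $\Omega_1,\Omega_2\subset\mathbb C^n$, $n\ge2$, be bounded pseudoconvex domains with $C^1$ boundary such that $\Omega=\Omega_1\cap\Omega_2$ is a domain. Assume that their outer unit normals satisfy $\nu_1\ne-\nu_2$ at every point of $b\Omega_1\cap b\Omega_2$. If $N_{n-1}$ is compact on $\Omega_1$ and on $\Omega_2$, then it is compact on $\Omega$.*

*Proof.* By facts (2)–(4) of Section 1.1, it suffices to find a compact solution operator for closed $(0,n-1)$-forms on $\Omega$. Let $\delta_j$ be the distance from $\mathbb C^n\setminus\Omega_j$. On $U=\Omega_1\cup\Omega_2$ put
$$\chi_j=\frac{\delta_j}{\delta_1+\delta_2}\qquad(j=1,2).$$
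These functions are locally Lipschitz, $\chi_1+\chi_2=1$, and $|\nabla\chi_j|\lesssim(\delta_1+\delta_2)^{-1}$.

Let $\alpha\in L^2_{(0,n-1)}(\Omega)$ be closed. Extend it by zero to $U$, and set
$$\gamma=\bar\partial\chi_2\wedge\alpha=-\bar\partial\chi_1\wedge\alpha .$$
Then, in the sense of distributions,
$$\bar\partial(\chi_2\alpha)=\gamma\ \text{ on }\Omega_1,\qquad\bar\partial(\chi_1\alpha)=-\gamma\ \text{ on }\Omega_2. \tag{6.1}$$
To check the first identity, note that for $s>0$ the function $\max\{\chi_2-s,0\}$ has its support, relative to $\Omega_1$, contained in $\Omega$. The Leibniz rule therefore applies to its product with $\alpha$. Letting $s\to0$ gives the identity by dominated convergence. The second identity is symmetric.

For a test $(0,n)$-form $\phi$ on $U$ we have $\|\nabla\phi\|=2\|\vartheta\phi\|$. By Proposition A.1 in the Appendix,
$$|(\gamma,\phi)|\lesssim\|\alpha\|\,\big\|(\delta_1+\delta_2)^{-1}\phi\big\|_{L^2(\Omega)}\lesssim\|\alpha\|\,\|\vartheta\phi\| .$$
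By the Riesz representation theorem, there is a unique $\eta$ in the $L^2$-closure of the forms $\vartheta\phi$ such that $(\eta,\vartheta\phi)=(\gamma,\phi)$ for all $\phi$. It depends linearly on $\alpha$, and it satisfies $\bar\partial\eta=\gamma$ on $U$ and $\|\eta\|\lesssim\|\alpha\|$.

By (6.1), the form $\alpha_1=\chi_2\alpha-\eta$ is closed on $\Omega_1$, and $\alpha_2=\chi_1\alpha+\eta$ is closed on $\Omega_2$. Both depend boundedly on $\alpha$, and $\alpha_1+\alpha_2=\alpha$ on $\Omega$. Hence
$$\alpha\longmapsto\big(S^{\Omega_1}_{n-1}\alpha_1\big)\big|_\Omega+\big(S^{\Omega_2}_{n-1}\alpha_2\big)\big|_\Omega$$
is a compact solution operator. ∎

### 6.2. Conclusion

Transversal boundaries satisfy the hypothesis on the normals. Theorem 5.1, Proposition 6.1 and fact (4) of Section 1.1 thus decide every case of Definition 1.1.

**Corollary 6.2.** *Let $n\ge2$ and $1\le q\le n$. The intersection property holds for $(n,q)$ if and only if $q\ge n-1$.*

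### 6.3. Hankel operators

Let $P$ be the Bergman projection. The Hankel operator with symbol $\bar z_1$ acts on square-integrable holomorphic functions by
$$f\longmapsto(I-P)(\bar z_1f)=S_1(f\,d\bar z_1).$$
The forms used in Section 5.3 for $q=1$ are of this type. We obtain the following.

**Corollary 6.3.** *In the setting of Theorem 5.1, the Hankel operator with symbol $\bar z_1$ is compact on the Bergman spaces of $D$ and of $D_\theta$, but not on that of $D\cap D_\theta$.*

## 7. Closing remarks

The example can be understood informally as follows. Near the origin, $D$ differs from a half-space by an infinitely flat term. At depth $t$, its slices in the $w$ direction are discs whose radius is larger than any positive power of $t$, as $t\to0$. The uncertainty principle forces a form with small energy to reach the rim of these discs, where the Levi ratio is large.

The second domain cuts each disc roughly in half, and the new edge carries almost no curvature in the $z$ directions. A holomorphic function such as $f_t$ can then concentrate at a point of that edge and never feel the rim. The same happens with the roles of the two domains exchanged.

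One consequence is that, in degrees $q\le n-2$, compactness cannot be characterized by any condition that passes to transversal intersections. Property $(P)$ and the absence of boundary varieties are conditions of this kind.

Corollary 6.2 settles the problem for transversal boundaries. In degrees $q\le n-2$ the negative answer of course stands when transversality is dropped. In degree $n-1$ there is one configuration that we do not treat, namely boundaries that touch from opposite sides, so that the intersection has a cusp. Our proof of Hardy's inequality does not apply there, and we do not know whether Proposition 6.1 remains true.

## Appendix A

**Proposition A.1 (Hardy's inequality on an intersection).** *Let $\Omega_1,\Omega_2$ be bounded domains with $C^1$ boundary whose outer unit normals are nowhere opposite on $b\Omega_1\cap b\Omega_2$. With $\Omega$, $U$ and $\delta_j$ as in Section 6.1,*
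$$\int_\Omega\frac{|f|^2}{(\delta_1+\delta_2)^2}\lesssim\int_U|\nabla f|^2\qquad\forall f\in C_c^\infty(U).$$

*Proof.* Let $p\in b\Omega_1\cap b\Omega_2$. The vector $-(\nu_1+\nu_2)(p)$ points strictly into both domains. So there are orthonormal real coordinates $(x,y)\in\mathbb R\times\mathbb R^{2n-1}$, centered at $p$, such that in a small cylinder
$$\Omega_j=\{x>\varphi_j(y)\},\qquad\varphi_j\in C^1,\quad\varphi_j(0)=0 .$$
Let $\varphi=\min\{\varphi_1,\varphi_2\}$. In a smaller cylinder, $f$ vanishes for $x\le\varphi(y)$, and $\delta_1+\delta_2\gtrsim x-\varphi(y)$ on $\Omega$. On each line parallel to the $x$-axis we apply the classical inequality
$$\int_0^A\frac{|g(s)|^2}{s^2}\,ds\le4\int_0^A|g'(s)|^2\,ds\qquad(g(0)=0).$$
This gives the required bound for the integral over a neighborhood of $p$.

Finitely many such neighborhoods cover $b\Omega_1\cap b\Omega_2$. On the rest of $\overline\Omega$ the function $\delta_1+\delta_2$ is bounded below by a positive constant, and Poincaré's inequality on $U$ finishes the proof. ∎
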